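\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:dec}}
\newtheorem*{thmB}{Theorem \ref{thm:bound}}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}

\title{Embeddability in extension graphs of partially commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casals-Ruiz proved that one can decide whether a finite graph $\Delta$ is an induced subgraph of the extension graph of a finite graph $\Gamma$. We give a short proof of this theorem. It uses only the Bass--Serre tree associated to a generator of the partially commutative group $\GG(\Gamma)$ and the retraction that erases all letters not adjacent to that generator. The proof shows that, if $\Delta$ embeds at all, then it embeds with conjugators in which each generator occurs at most $4|V(\Delta)|$ times.
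\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ determines the \emph{partially commutative group} (pc group, or right-angled Artin group)
$$
\GG(\Gamma)=\langle V(\Gamma)\mid [a,b]=1 \hbox{ whenever } (a,b)\in E(\Gamma)\rangle .
$$
Despite their simple presentations, these groups have a great variety of subgroups, and it is difficult even to recognise which pc groups are among them.

\begin{prob}[Embedding Problem]\label{prob:EP}
Given finite graphs $\Delta$ and $\Gamma$, decide whether $\GG(\Delta)$ is isomorphic to a subgroup of $\GG(\Gamma)$.
\end{prob}

Kim and Koberda \cite{KK} approached this problem through the \emph{extension graph} $\Gamma^e$. Its vertices are the elements $gag^{-1}$ of $\GG(\Gamma)$, where $a\in V(\Gamma)$ and $g\in\GG(\Gamma)$, and two distinct vertices are adjacent when they commute. Write $\Delta<\Gamma^e$ if $\Delta$ is isomorphic to an induced subgraph of $\Gamma^e$. They showed that $\Delta<\Gamma^e$ implies that $\GG(\Delta)$ embeds in $\GG(\Gamma)$, and that the converse holds when $\Gamma$ is triangle-free. The converse fails in general \cite{CDK}, so we are led to a second problem.

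\begin{prob}[Extension Graph Embedding Problem]\label{prob:EGEP}
Given finite graphs $\Delta$ and $\Gamma$, decide whether $\Delta<\Gamma^e$.
\end{prob}

Since $\Gamma^e$ is usually infinite, and not even locally finite, a direct search need not terminate. The purpose of this note is to give a short proof of the following theorem of Casals-Ruiz \cite[Corollary 3.5]{CR}.

\begin{thmA}
There is an algorithm which takes two finite simplicial graphs $\Delta$ and $\Gamma$ and decides whether $\Delta<\Gamma^e$.
\end{thmA}

Let $n=|V(\Delta)|$ and $M=|V(\Gamma)|$, and let $K$ be the number of connected components of $\Delta$. Casals-Ruiz deduces decidability from the fact that conjugators of length at most $4Kn^2M^{K+1}$ suffice \cite[Theorem 3.1]{CR}. We prove that statement with a smaller bound.

\begin{thmB}
If $\Delta<\Gamma^e$, then $\Delta$ is isomorphic to the subgraph of $\Gamma^e$ induced by some vertices $g_1a_1g_1^{-1},\dots,g_na_ng_n^{-1}$, where $a_k\in V(\Gamma)$ and $|g_k|\le 4nM$ for all $k$.
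\end{thmB}

The proof in \cite{CR} builds the short conjugators letter by letter, through several nested inductions that rely on cancellation theory and on the description of centralisers. The work closest to ours is that of Genevois. In \cite[Section 5.1]{G1}, he brings a collection of hyperplanes in the CAT(0) cube complex of a right-angled Coxeter group close to the identity by cutting and pasting, without changing its crossing graph. In \cite[Proposition 4.2]{G2}, he treats pc groups by means of quasi-median graphs and obtains a ball of radius $8nM$ in an auxiliary graph. The plan of shortening a configuration by a cut-and-paste, and bounds of order $nM$, are due to him. Let us also mention that, for a given $\Gamma$, decidability can be deduced from the much deeper theorem of Diekert and Muscholl on the existential theory of pc groups \cite{DM}, which we do not use.

Our contribution is to dispense with both the cancellation theory and the geometry of hyperplanes. We count the occurrences of one generator at a time, so the cutting takes place in a tree. The kernel of a retraction acts simply transitively on the edges of this tree, and this supplies a canonical element with which to paste. Its uniqueness gives the required commutation relations, and its effect on a conjugator is simply to erase some letters. Apart from the solution of the word problem, which is needed to run the algorithm, we use only elementary Bass--Serre theory.

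\section{Basics on partially commutative groups and trees}\label{sec:pre}

Let $\GG=\GG(\Gamma)$. We use the same symbol for a word in $V(\Gamma)^{\pm1}$ and for the element it represents, and we write $|w|$ for the number of letters of the word $w$. A word is \emph{geodesic} if no shorter word represents the same element. An \emph{occurrence} of a generator $c$ is an occurrence of $c$ or of $c^{-1}$.

For $S\subset V(\Gamma)$, erasing all letters outside $S^{\pm1}$ respects the defining relations. Hence $\langle S\rangle$ is the pc group of the subgraph induced by $S$, and erasing defines a retraction $\GG\to\langle S\rangle$.

\medskip

Fix a generator $c$. Let $A$ be the subgroup generated by $V(\Gamma)\setminus\{c\}$ and $L$ the subgroup generated by the neighbours of $c$. Let $r:\GG\to L$ be the erasing retraction and let $N=\ker r$. Note that $c\in N$ and $N\cap L=1$.

The group $\GG$ is the HNN-extension $\langle A,c\mid [c,L]=1\rangle$. Let $T$ be its Bass--Serre tree \cite[Section I.5]{S}. The vertices of $T$ are the cosets $gA$, and its edges are the cosets $gL$, the edge $gL$ being directed from $gA$ to $gcA$. The group $\GG$ acts on $T$ by left multiplication and preserves the directions of edges. We denote the vertex $A$ by $o$.

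The prefixes of a word $g$ trace a path in $T$ from $o$ to $go$, with one edge for each occurrence of $c$:
\begin{equation}\label{eq:cross}
\begin{array}{l}
\hbox{a letter $c$ crosses $pL$ forwards, where $p$ is the prefix just before it;}\\
\hbox{a letter $c^{-1}$ crosses $pL$ backwards, where $p$ is the prefix ending with it.}
\end{array}
\end{equation}
If this path backtracks, then $g$ has a subword $c^{\epsilon}wc^{-\epsilon}$ with $\epsilon=\pm1$ and $w\in L$, and this subword can be replaced by $w$. Therefore a geodesic word $g$ traces the segment $[o,go]$.

For $u\in V(\Gamma^e)$, let $T_u$ be the subtree spanned by the vertices that $u$ moves the least distance, see \cite[Section I.6]{S}. Clearly $T_{huh^{-1}}=hT_u$ for all $h\in\GG$. Writing $u=gag^{-1}$ with $a\in V(\Gamma)$, we have two cases.
\begin{itemize}
\item If $a\ne c$, then $u$ fixes $go$, and $T_u$ is the fixed subtree of $u$.
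\item If $a=c$, then $u$ fixes no vertex, and $T_u$ is its axis. This is the line through the vertices $gc^jo$, $j\in\BZ$, which $u$ shifts by one edge.
\end{itemize}
In both cases $go\in T_u$.

\medskip

Finally, recall that the word problem is solvable uniformly in $\Gamma$: a word represents the identity if and only if it can be emptied by swapping consecutive commuting letters and cancelling consecutive inverse letters \cite{HM}.

\section{Embeddability in the extension graph}

\subsection{Decidability of the Extension Graph Embedding Problem}

Let $\Delta$ and $\Gamma$ be finite simplicial graphs, with $V(\Delta)=\{x_1,\dots,x_n\}$ and $|V(\Gamma)|=M$. Our goal is the following bound.

\begin{thm}\label{thm:bound}
If $\Delta<\Gamma^e$, then $\Delta$ is isomorphic to the subgraph of $\Gamma^e$ induced by some vertices $g_1a_1g_1^{-1},\dots,g_na_ng_n^{-1}$, where $a_k\in V(\Gamma)$ and each generator occurs at most $4n$ times in each word $g_k$. In particular, $|g_k|\le 4nM$ for all $k$.
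\end{thm}

We need two lemmas, in the notation of Section \ref{sec:pre}. The first is a standard fact about trees.

\begin{lemma}\label{lem:meet}
If $u,v\in V(\Gamma^e)$ commute, then $T_u\cap T_v\neq\emptyset$.
\end{lemma}

\begin{proof}
The element $u$ preserves both $T_u$ and $T_v$. If these subtrees were disjoint, $u$ would fix the vertex of $T_v$ nearest to $T_u$. But every vertex fixed by $u$ lies in $T_u$.
\end{proof}

\begin{lemma}\label{lem:paste}
Let $e=pL$ and $e'=pwL$ be any two edges of $T$. Then
$$
h=p\,r(w)\,w^{-1}p^{-1}
$$
is the only element of $N$ that takes $e'$ to $e$. It commutes with every $u\in V(\Gamma^e)$ such that $T_u$ contains both $e$ and $e'$.
\end{lemma}

\begin{proof}
We have $r(h)=1$ and $he'=p\,r(w)L=e$. Uniqueness holds because edge stabilisers are conjugates of $L$, and these meet the normal subgroup $N$ trivially.

Let $T_u$ contain $e$ and $e'$. If $u$ fixes $T_u$ pointwise, then $uhu^{-1}\in N$ also takes $e'$ to $e$, so $uhu^{-1}=h$. Otherwise $u$ is a conjugate of $c$, so it lies in $N$, and it shifts the line $T_u$ by one edge. Then some power of $u$ takes $e'$ to $e$, and $h$ equals this power.
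\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Choose generators $a_k$ and words $g_k$ so that $x_k\mapsto u_k=g_ka_kg_k^{-1}$ embeds $\Delta$ in $\Gamma^e$ as an induced subgraph, with $\sum_k|g_k|$ as small as possible. Then every $g_k$ is geodesic. Suppose that a generator $c$ occurs $m>4n$ times in one of these words, say $g_1$, and let $T$ be the tree associated to $c$. We shall find an embedding with smaller total length.

\smallskip

\emph{Where to cut.} Let $e_1,\dots,e_m$ be the consecutive edges of $[o,g_1o]$. Removing the interior of $e_s$ splits $T$ into two subtrees. Let $H_s$ be the one that does not contain $o$, so that $H_1\supset\dots\supset H_m\ni g_1o$. Define
$$
\sigma_s(k)=\begin{cases}
2 & \hbox{if } T_{u_k}\subset H_s,\\
1 & \hbox{if } T_{u_k} \hbox{ contains } e_s,\\
0 & \hbox{if } T_{u_k}\cap H_s=\emptyset.
\end{cases}
$$
Exactly one case applies, as $T_{u_k}$ is connected. Since the $H_s$ are nested, $\sigma_s(k)$ is non-increasing in $s$. Since $g_1o\in T_{u_1}\cap H_s$, the sum $\sum_k\sigma_s(k)$ lies in $\{1,\dots,2n\}$.

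As $m>4n$, there are indices $s<t$ with the same sum such that $[o,g_1o]$ crosses $e_s$ and $e_t$ both forwards or both backwards. By monotonicity $\sigma_s=\sigma_t$; call this function $\sigma$. Let $h$ be the element of $N$ with $he_t=e_s$. Since $h$ preserves the directions of edges, $hH_t=H_s$. Put
$$
g_k'=\begin{cases} hg_k & \hbox{if } g_ko\in H_t,\\ g_k & \hbox{otherwise,}\end{cases}
\qquad\qquad u_k'=g_k'a_k{g_k'}^{-1}.
$$

\smallskip

\emph{The conjugators become shorter.} Suppose that $g_ko\in H_t$, as is the case for $k=1$. The path of $g_k$ crosses $e_s$ and then $e_t$, by two letters that are both $c$ or both $c^{-1}$. Cut the word $g_k$ just before these letters in the first case, and just after them in the second. By \eqref{eq:cross}, this gives $g_k=pwq$, where $pL=e_s$, $pwL=e_t$, and $c$ occurs in $w$. By Lemma \ref{lem:paste},
$$
g_k'=hg_k=p\,r(w)\,q .
$$
Since $r$ erases $c$, this word is shorter than $g_k$. Hence the total length strictly decreases.

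\smallskip

\emph{The induced subgraph does not change.} We have
$$
u_k'=hu_kh^{-1}\ \hbox{ if } \sigma(k)\ge1, \qquad\qquad u_k'=u_k\ \hbox{ if } \sigma(k)\le1 .
$$
Indeed, for $\sigma(k)\in\{0,2\}$ this follows from $g_ko\in T_{u_k}$. For $\sigma(k)=1$ the subtree $T_{u_k}$ contains $e_s$ and $e_t$, so $hu_kh^{-1}=u_k$ by Lemma \ref{lem:paste}.

Consider two indices $k$ and $l$. If $\sigma(k),\sigma(l)\ge1$, or if $\sigma(k),\sigma(l)\le1$, then the pair $(u_k',u_l')$ is conjugate to the pair $(u_k,u_l)$, so equality and commutation are unaffected. Otherwise we may assume that $\sigma(k)=2$ and $\sigma(l)=0$. Then $T_{u_l}$ is disjoint from $H_s$, whereas
$$
T_{u_k}\subset H_s \qquad\hbox{and}\qquad T_{u_k'}=hT_{u_k}\subset hH_t=H_s .
$$
By Lemma \ref{lem:meet}, neither $u_k$ nor $u_k'$ commutes with $u_l=u_l'$, and in particular neither is equal to it.

Thus $x_k\mapsto u_k'$ also embeds $\Delta$ as an induced subgraph, which contradicts the minimality of $\sum_k|g_k|$.
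\end{proof}

\begin{thm}\label{thm:dec}
There is an algorithm which takes two finite simplicial graphs $\Delta$ and $\Gamma$ and decides whether $\Delta<\Gamma^e$.
\end{thm}

\begin{proof}
List the finitely many tuples $(g_1a_1g_1^{-1},\dots,g_na_ng_n^{-1})$ with $a_k\in V(\Gamma)$ and $|g_k|\le4nM$. For each tuple, use the solution of the word problem to test whether the entries are pairwise distinct and whether, for $k\ne l$, the $k$-th and $l$-th entries commute exactly when $(x_k,x_l)\in E(\Delta)$. By Theorem \ref{thm:bound}, $\Delta<\Gamma^e$ if and only if some tuple passes the test.
\end{proof}

\subsection{Consequences for the Embedding Problem}

As in \cite{CR}, Theorem \ref{thm:dec} solves Problem \ref{prob:EP} whenever that problem is equivalent to Problem \ref{prob:EGEP}. A graph is called \emph{triangle-built} if it has no induced square and no induced path with three edges.

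\begin{cor}[Casals-Ruiz \cite{CR}]
Given a finite graph $\Delta$ and a finite graph $\Gamma$ that is triangle-free or triangle-built, one can decide whether $\GG(\Delta)$ embeds in $\GG(\Gamma)$.
\end{cor}

\begin{proof}
For such $\Gamma$, the group $\GG(\Delta)$ embeds in $\GG(\Gamma)$ if and only if $\Delta<\Gamma^e$. This is proved in \cite{KK} for triangle-free graphs and in \cite{CDK} for triangle-built graphs. Now apply Theorem \ref{thm:dec}.
\end{proof}

\end{document}
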